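# The slowest possible propagation of synchronization errors in networks of chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximally synchronizable networks (MSNs) are stable over the widest range of coupling strengths, yet their synchronization error grows from layer to layer. We determine how slow this growth can be made by choosing the link weights. Fix a range of coupling strengths and a graph of radius $r$. Among stable networks with a leader, the least linear amplification of noise is $e^{(g+o(1))r}$. Here $g>0$ is the value at the origin of the Green function of the exterior of the stability region. We construct weights that attain this rate on every graph. Close to the maximal range, $g$ is asymptotically at most half the rate of any MSN built by the standard algorithm. The same number fixes the largest possible tolerance to topological noise, $e^{-(g+o(1))r}$.

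## I. Introduction

Coupled chaotic systems can follow a common trajectory, and whether they do so depends on the network that joins them. The usual tool for separating the roles of dynamics and topology is the master stability function (MSF) [1,2]. Consider $N$ oscillators in $\mathbb R^n$,

$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\sigma\sum_jL_{ij}\mathbf H(\mathbf x_j),\tag{1}$$

where the Laplacian $L$ has zero row sums and $-L_{ij}$ is the weight of the link $j\to i$. Let $\theta_t$ be the flow of one oscillator on its attractor, with ergodic probability measure $\mu$. We assume that $J=D\mathbf F$ and $B=D\mathbf H$ are bounded there. For $\nu\in\mathbb C$, let $\Phi_\nu(t,x)$ be the fundamental matrix of

$$\dot y=[J(\theta_tx)-\nu B(\theta_tx)]\,y.\tag{2}$$

The MSF $\Lambda(\nu)$ is the largest Lyapunov exponent of (2). The *transverse* eigenvalues of $L$ are those left after removing one zero. Synchronization is linearly stable when $\Lambda(\sigma\lambda)<0$ for each transverse eigenvalue $\lambda$.

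For class III systems [2], $\Lambda$ is negative on a bounded real interval $(\nu_1,\nu_2)$. Nishikawa and Motter [3] showed that, for convex stability regions, equal transverse eigenvalues give the widest range of $\sigma$. Such an MSN is obtained on any connected graph by directing the links away from one node in breadth-first order and normalizing the inputs. Sevilla-Escoboza et al. [4] built these networks with electronic circuits. They saw the error grow with the distance from the first node, and they estimated heuristically the effect of noisy weights.

Other work has related the fragility of optimal networks to Jordan blocks [5], non-normality [6], pseudospectra [7] and eigenvalue sensitivity [8]. Recently, Dieci, Elia and Pugliese [9] minimized the largest Jordan block among banded Laplacians with equal transverse eigenvalues. Growth along oscillator arrays has been described by convective Lyapunov exponents [10]. For linear time-invariant agents on a line it is known as string instability. There, exponential lower bounds [11] and Bode-type constraints [12] have been proved, and unequal gains are known to improve stability margins [13]. To our knowledge, the best rate of growth over all weights has not been found, even for linear agents on a line.

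In this paper we find that rate for chaotic oscillators and for each prescribed range of $\sigma$. The optimal networks spread their eigenvalues over the stability region. The use of Green functions and Fekete points is borrowed from the theory of matrix iterations [14]. Negative weights, which the construction needs in general, were used for a different optimization in [15]. All results are analytical and concern the linearization of (1).

## II. Minimally amplifying networks

This section has three parts. We first define the amplification and bound it from below, then construct networks that meet the bound, and finally compare them with MSNs.

### A. The limit on error amplification

Fix $\varrho\ge1$ and require stability for all $\sigma\in[1,\varrho]$, the overall scale being absorbed in $L$. Put

$$\Lambda_\varrho(\nu)=\max_{1\le\sigma\le\varrho}\Lambda(\sigma\nu),\qquad \Omega=\{\Lambda_\varrho<0\},\qquad K=\{\Lambda_\varrho\le0\},\qquad U=\mathbb C\setminus K.$$

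We assume throughout:

**(H)** $\Lambda$ is continuous. The set $\Omega$ is bounded, has finitely many components, and has closure $K$. Moreover $\Omega\cap\mathbb R=(a,b)$ and $K\cap\mathbb R=[a,b]$, with $0<a<b$.

In the usual convex case, $\Lambda$ is continuous, negative inside a bounded convex region and positive outside it. Then (H) holds for every $\varrho<\nu_2/\nu_1$, with $a=\nu_1$ and $b=\nu_2/\varrho$.

The MSF is subharmonic [16], being the decreasing limit of $T^{-1}\int\ln\|\Phi_\nu(T,x)\|\,d\mu$ along $T=2^k$. Hence $\Lambda_\varrho$ is subharmonic too, and $U$ is connected by the maximum principle. Let $G$ be the Green function of $U$. It is positive and harmonic on $U$, tends to zero on $\partial U$, and equals $\ln|\nu|+O(1)$ at infinity [17]. Define

$$\boxed{g=G(0)>0.}$$

Take a connected graph with $N\ge2$ nodes, radius $r$ and diameter $D$. A *weighting* is a real matrix $L$ with zero row sums and with $L_{ij}=0$ for distinct non-adjacent nodes. Weights may have either sign and may differ in the two directions. We call $L$ *admissible* if its transverse eigenvalues lie in $\Omega$.

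Zero is then a simple eigenvalue. Let $\pi^TL=0$ and $\pi^T\mathbf 1=1$, and put $N_L=\|\pi\|_1/\|\pi\|_\infty\le N$. If $L$ has a *leader*, that is, a node without inputs, then $N_L=1$.

Small disturbances $\eta_k(t)$ acting on the nodes produce deviations that obey

$$\dot\xi=(I\otimes J-\sigma L\otimes B)\,\xi+\eta.\tag{3}$$

Let $\Psi_{ik}(t,x)$ be the $n\times n$ blocks of the propagator of (3), and put $Q^{ij}_k(\tau,x)=(\Psi_{ik}-\Psi_{jk})(\tau,\theta_{-\tau}x)$. The stationary error is

$$\xi_i(0)-\xi_j(0)=\sum_k\int_0^\infty Q^{ij}_k(\tau,x)\,\eta_k(-\tau)\,d\tau.$$

With the Frobenius norm on blocks, define for $p=1,2$

$$\mathcal E_p(\sigma,x)=\max_{i,j}\Big(\sum_k\int_0^\infty\|Q^{ij}_k(\tau,x)\|^p\,d\tau\Big)^{1/p},\qquad A_p(L)=\sup_{1\le\sigma\le\varrho}\ \operatorname*{median}_{x\sim\mu}\ \mathcal E_p(\sigma,x).$$

Up to a factor $n$, $\mathcal E_1$ is the worst error caused by disturbances with $|\eta_k|\le1$. The quantity $\mathcal E_2$ is the largest root-mean-square error caused by independent unit white noises. We use the median because rare bursts can make the mean infinite.

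**Theorem 1.** Let $0<\varepsilon<g$ and $p\in\{1,2\}$. There are constants $c,C>0$, independent of the graph and of $L$, with the following properties.

(a) Every admissible weighting satisfies

$$A_p(L)\ge\frac{c}{N_L}\,e^{(g-\varepsilon)r},\qquad A_1(L)\ge c\,e^{(g-\varepsilon)D/2}.$$

(b) Every graph has an admissible weighting with a leader, at most two inputs per node and weights bounded by $C$, such that

$$A_p(L)\le C\,e^{(g+\varepsilon)r}.$$

Call $r^{-1}\ln A_p$, in the limit $r\to\infty$, the *rate*. The optimal rate among networks with a leader is thus exactly $g$, on every sequence of graphs. It is $g$ among all admissible weightings when $\ln N=o(r)$, as for lattices. For $p=1$ the same holds when $D/r\to2$, as for trees.

Write $R(\nu)=(L-\nu I)^{-1}$ and $\operatorname{osc}v=\max_{i,j}|v_i-v_j|$. The next two lemmas adapt the familiar link between transient growth and resolvents [18] to chaotic coefficients. They are proved in the Appendix. Their constants do not depend on $N$ or $L$.

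**Lemma 1.** Let $\Gamma$ be a cycle, that is, a finite union of closed contours, in $\Omega$. If $L$ is admissible and $\Gamma$ winds once around each transverse eigenvalue, then $A_p(L)\le C_\Gamma\max_\Gamma\|R\|_\infty$.

**Lemma 2.** Let $Z\subset U\setminus\{0\}$ be compact and $1/p+1/p'=1$. For admissible $L$, $\nu\in Z$ and $w\in\mathbb C^N$,

$$\operatorname{osc}\,(R(\nu)w)\le C_Z\,\|w\|_{p'}\,A_p(L).$$

*Proof of Theorem 1(a).* For real vectors $u,w$ with $u^T\mathbf 1=0$, put

$$\psi(\nu)=u^TR(\nu)w,\qquad f(\nu)=1+\nu\psi(\nu).$$

The residue of $R$ at zero is $-\mathbf 1\pi^T$, which $u^T$ annihilates. So $\psi$ is holomorphic on $U$, and $f(0)=1$.

For large $\nu$ we have $R=-\sum_{l\ge0}L^l\nu^{-l-1}$, and $(L^l)_{jk}=0$ when $l<\operatorname{dist}(j,k)$. This gives two choices of $u,w$ for which $f=O(\nu^{-m})$ at infinity with $m$ large.

1. Choose $k$ maximizing $|\pi_k|$, and $j$ with $\operatorname{dist}(j,k)\ge r$. Take $u=(\pi-e_j)/\pi_k$ and $w=e_k$. Since $\pi^TR=-\pi^T/\nu$, we get $f=-\nu R_{jk}/\pi_k$. Thus we may take $m=r$, and $\|u\|_1\le2N_L$.

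2. Choose $i,j$ at distance $D$. Take $u=e_i-e_j$, and let $w$ be the indicator of the ball of radius $\lfloor D/2\rfloor$ about $i$. Then $u^Tw=1$. For $1\le l<\lceil D/2\rceil$ we have $(L^lw)_i=(L^l\mathbf 1)_i=0$ and $(L^lw)_j=0$. Thus we may take $m=\lceil D/2\rceil$, and $\|u\|_1=2$.

In both cases $\ln|f|+mG$ is subharmonic on $\{G>\varepsilon\}$ and bounded above near infinity. This set contains the origin. Let $Z_\varepsilon=\{G=\varepsilon\}$, a compact subset of $U\setminus\{0\}$. The maximum principle gives

$$mg\le\max_{Z_\varepsilon}\ln|f|+m\varepsilon.$$

Since $m\ge1$ and $Z_\varepsilon$ is bounded, it follows that

$$\max_{Z_\varepsilon}|\psi|\ge c\,e^{(g-\varepsilon)m}.\tag{4}$$

Finally, $|\psi|\le\|u\|_1\operatorname{osc}(Rw)$ because $u$ sums to zero. Apply Lemma 2, with $\|w\|_{p'}=1$ in the first case and $\|w\|_\infty=1$ in the second. ∎

### B. Minimally amplifying network algorithm

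Let $S\subset\Omega$ be compact and symmetric under conjugation, with positive capacity and connected complement. Let $G_S$ be the Green function of that complement, and put

$$h_S=G_S(0)-\min_{\partial\Omega}G_S.$$

The maximum principle gives $h_S\ge g$. Fix a real number $s\in(a,b)$. The Appendix proves the following.

**Lemma 3.** We have $\inf_Sh_S=g$. For each $S$ and $\varepsilon>0$ there are points $z_1,\dots,z_m\in S$ and a cycle $\Gamma\subset\Omega\setminus(S\cup\{s\})$ such that

$$\prod_{l=1}^m\frac{|z_l|}{|z_l-\nu|}\le e^{m(h_S+\varepsilon)}\qquad(\nu\in\Gamma\cup\overline\Gamma).\tag{5}$$

The winding number of $\Gamma$ takes only the values 0 and 1. It is 1 on $S\cup\{s\}$ and 0 outside $\Omega$.

These data depend only on the oscillator, $\varrho$, $S$ and $\varepsilon$. Extend $z_l$ periodically in $l$, and weight any given graph as follows.

1. Choose a central node $o$ as leader and a breadth-first spanning tree rooted at $o$. Let $d(i)\le r$ be the depth of node $i$. Links not mentioned below get weight zero.
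2. Every node at positive even depth, and every childless node at odd depth, receives an input of weight $s$ from its parent.
3. Every remaining node at depth $2l-1$ receives weight $\alpha_l=|z_l|^2/s$ from its parent. It also receives weight $\beta_l=-|z_l-s|^2/s$ from one chosen child.

If $S$ is real, steps 2 and 3 can be replaced by a simpler rule: each node at depth $l$ receives weight $z_l$ from its parent. That network is acyclic and has positive weights.

Put $h=h_S+2\varepsilon$ and $\|v\|_*=\max_i|v_i|e^{-hd(i)}$. We use the same symbol for the induced matrix norm.

**Proposition 2.** Both networks are admissible, and $\max_\Gamma\|R\|_*\le C$ with $C$ independent of the graph. Consequently $A_p(L)\le C'e^{hr}$.

*Proof.* The matrix $L$ is block triangular. Its diagonal blocks are $0$ for the leader, $s$ for unpaired nodes, and

$$\begin{pmatrix}\alpha_l+\beta_l&-\beta_l\\-s&s\end{pmatrix}$$

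for each pair formed in step 3. This block has trace $2\operatorname{Re}z_l$ and determinant $|z_l|^2$. Its eigenvalues are therefore $z_l$ and $\bar z_l$, so $L$ is admissible.

Let $\nu\in\Gamma$ and $(L-\nu)v=w$, with $\|w\|_*\le1$. At the leader, $v_o=-w_o/\nu$. Consider a node $j$ from step 3, with parent $k$ and chosen child $i$. With $\chi_l=(z_l-\nu)(\bar z_l-\nu)$, their two equations give

$$v_j=\frac{(s-\nu)(w_j+\alpha_lv_k)+\beta_lw_i}{\chi_l},\qquad v_i=\frac{s(w_j+\alpha_lv_k)+(\alpha_l+\beta_l-\nu)w_i}{\chi_l}.$$

Any other child $i'$ of $j$ has $v_{i'}=(w_{i'}+sv_j)/(s-\nu)$. So every node $i$ at depth $2l$, with grandparent $k$, satisfies

$$v_i=t_lv_k+O(e^{2lh}),\qquad t_l=|z_l|^2/\chi_l,$$

uniformly on $\Gamma$. By (5) and periodicity, a product of $q$ consecutive factors $t_l$ has modulus at most $Ce^{2q(h-\varepsilon)}$. Iterating from the leader,

$$|v_i|\le C\sum_{q=0}^le^{2q(h-\varepsilon)}e^{2(l-q)h}\le C'e^{2lh}.$$

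At depth $2l-1$ we have $v_j=O(|v_k|+e^{2lh})$, which completes the bound on $\|R\|_*$.

For real $S$ the transverse eigenvalues are the $z_l$. The recursion is $v_i=(z_lv_{\rm parent}+w_i)/(z_l-\nu)$, and the same summation applies.

Since $\|R\|_\infty\le e^{hr}\|R\|_*$, Lemma 1 gives the last claim. ∎

Choosing $h_S$ close to $g$ and renaming $\varepsilon$ proves Theorem 1(b).

### C. A comparison with maximally synchronizable networks

**Proposition 3.**

(a) On a bipartite graph, apply the algorithm of [3,4] from a central node and multiply the weights by $s\in(a,b)$. The resulting MSN has rate

$$\gamma(s)=\ln\frac{s}{\operatorname{dist}(s,\partial\Omega)}.$$

We have $\gamma(s)>g$ unless $K$ is a disc centered at $s$.

(b) On arbitrary graphs, admissible acyclic weightings with nonnegative weights have rate at least $\ln[b/(b-a)]$. This includes every admissible rescaling of the MSNs of [4].

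(c) In the convex case, suppose that the curve $\Lambda=0$ is $C^2$ with nonzero curvature at $\nu_1$ and $\nu_2$. Put $\omega=b-a$. As $\varrho\uparrow\nu_2/\nu_1$,

$$g=\tfrac12\ln(1/\omega)+O(1),$$

whereas the bound in (b) is $\ln(1/\omega)+O(1)$.

*Proof.* (a) Put $\rho=\operatorname{dist}(s,\partial\Omega)<s$. All inputs of a node come from the preceding layer. So $(L-\nu)v=w$ means that $v_i$ is $s/(s-\nu)$ times an average over that layer, plus $w_i/(s-\nu)$. On a circle $|\nu-s|=\rho'<\rho$ this gives $\|R\|_\infty\le C(s/\rho')^r$. Lemma 1 then gives the upper bound.

Every point of $\partial\Omega$ is a limit of points of $U$. Otherwise $\Lambda_\varrho$ would have a local maximum there and would vanish nearby. Choose $\nu\in U$ with $|\nu-s|$ close to $\rho$. The vector $-\nu Re_o$ has entries $[s/(s-\nu)]^{d(i)}$, so Lemma 2 gives the matching lower bound.

The function $\ln(|\nu-s|/\rho)-G(\nu)$ is harmonic on $U$, bounded at infinity and nonnegative on $\partial U$. Its value at zero is $\gamma(s)-g$. If this value is zero, the function vanishes identically, and $K$ is the disc $|\nu-s|\le\rho$.

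(b) After relabeling, $L$ is triangular. So there is a leader $o$, and every other node has total input $s_i\in(a,b)$. Fix $\nu\in(0,a)\subset U$ and let $v=-\nu Re_o$. Then $v_o=1$, and $v_i$ is a weighted average of its inputs multiplied by

$$\frac{s_i}{s_i-\nu}\ge\frac b{b-\nu}>1.$$

Induction along the acyclic order gives $v_i\ge[b/(b-\nu)]^{\operatorname{dist}(i,o)}$. Some node is at distance at least $r$ from $o$. Apply Lemma 2, and then let $\nu\uparrow a$.

(c) By convexity, $K$ is the intersection of $\{\Lambda\le0\}$ with its copy scaled by $1/\varrho$. It lies in the strip $a\le\operatorname{Re}\nu\le b$. Near $a$ and $b$ the two boundaries are parabolic to leading order.

Hence $K$ lies in a disc of radius $C\sqrt\omega$ about $a$. It also contains a vertical segment of half-length $\ell=c\sqrt\omega$ centered at $x_0=(a+b)/2$. Green functions decrease when the compact set grows, so

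$$\ln\frac a{C\sqrt\omega}\le g\le\ln\frac{x_0+\sqrt{x_0^2+\ell^2}}{\ell}.\qquad∎$$

Part (c) concerns the regime for which MSNs were designed. Near the maximal range, the networks of Sec. II B accommodate asymptotically at least twice as many layers for the same amplification.

Positive weights can also improve on MSNs. Letting $S$ be a real segment that fills $(a,b)$ gives acyclic networks whose amplification factor per layer is at most

$$\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}+\varepsilon.\tag{6}$$

This design needs only the real MSF. With $\varrho=1$ and the zeros $0.137$ and $2.337$ reported in [4], the fraction is about $1.64$, provided (H) holds for that circuit. If $K$ is an ellipse with real foci, its focal segment has $h_S=g$, so positive weights are then optimal.

The gain is unbounded even for $\varrho=1$. Take a chaotic flow with largest exponent $\lambda>0$, coupled identically in all its variables. Append three linearly damped variables with

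$$J=\operatorname{diag}(-\lambda,-\lambda,-3\lambda),\qquad B=\begin{pmatrix}0&\kappa\\-\kappa&0\end{pmatrix}\oplus(-1),\qquad\kappa>0.$$

Then $\Lambda(\nu)=\max\{\lambda-\operatorname{Re}\nu,\ \kappa|\operatorname{Im}\nu|-\lambda,\ \operatorname{Re}\nu-3\lambda\}$. The set $K$ is a rectangle, and (H) holds. Every $s$ has $e^{\gamma(s)}\ge\kappa$, while (6) equals $2+\sqrt3+\varepsilon$ for all $\kappa$.

## III. Topologically perturbed networks

The estimate in [4] treats noise on the links of an acyclic network, which leaves its Laplacian triangular. We now allow any real perturbation $E$ with zero row sums, including reversed and spurious links. Define the tolerance

$$\Theta(L)=\inf\{\|E\|_\infty:\ L+E\text{ has a transverse eigenvalue outside }\Omega\}.$$

We first bound $\Theta$ for all networks, and then show that our construction attains the bound.

### A. The effect of a spurious link

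**Theorem 4.** For $0<\varepsilon<g$ there is $C$ such that every admissible weighting satisfies

$$\Theta(L)\le C\min\{N_Le^{-(g-\varepsilon)r},\ e^{-(g-\varepsilon)D/2}\}.$$

If $L$ has a leader, a single added link into the leader makes it unstable for some $\sigma\in[1,\varrho]$. The weight of this link has modulus at most $Ce^{-(g-\varepsilon)r}$.

*Proof.* We use the slit-plane argument of gain-margin theory [19]. Take $u,w,\psi,m$ from the proof of Theorem 1(a), and let $E=\kappa wu^T$ with $\kappa$ real. Then

$$\det(L+E-\nu)=\det(L-\nu)\,[1+\kappa\psi(\nu)].$$

After dividing by $\nu$, we see that every zero of $1+\kappa\psi$ in $U$ is a transverse eigenvalue of $L+E$.

Suppose there is no such zero for any $|\kappa|\le\kappa_0$. Then $\kappa_0\psi$ omits the real rays $(-\infty,-1]$ and $[1,\infty)$. The map $\zeta\mapsto2\zeta/(1+\zeta^2)$ sends the unit disc conformally onto the complement of these rays. Hence $\kappa_0\psi=2\zeta/(1+\zeta^2)$ for a holomorphic function $\zeta$ on $U$ with $|\zeta|<1$ and $\zeta(\infty)=0$.

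The maximum principle applied to $\ln|\zeta|+G$ gives $|\zeta|\le e^{-G}$. So $\kappa_0|\psi|\le1/\sinh\varepsilon$ on $Z_\varepsilon$. By (4), $\kappa_0\le Ce^{-(g-\varepsilon)m}$.

Since $\|E\|_\infty=|\kappa|\,\|u\|_1$, the two choices of $u,w$ give the two bounds. With a leader $o$, the first choice is $E=\kappa e_o(e_o-e_j)^T$. This is one link $j\to o$ of weight $\kappa$. ∎

### B. Tolerance of the minimally amplifying networks

**Theorem 5.** The networks of Theorem 1(b) have the following property, for some $c>0$ independent of the graph. Suppose that either

- $\|E\|_\infty\le c\,e^{-(g+\varepsilon)r}$, or
- $\|E\|_\infty\le c$ and $E$ is itself a weighting of the graph.

Then the transverse eigenvalues of $L+E$ lie in $\Omega$, and $A_p(L+E)\le Ce^{(g+\varepsilon)r}$.

*Proof.* These networks come from Proposition 2 with $h\le g+\varepsilon$. We always have $\|E\|_*\le e^{hr}\|E\|_\infty$. If $E$ is a weighting, then $\|E\|_*\le e^h\|E\|_\infty$, because adjacent nodes differ in depth by at most one. For small $c$, either hypothesis therefore gives $\|E\|_*\max_\Gamma\|R\|_*\le1/2$.

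By the Neumann series, $L+tE-\nu$ is invertible for $t\in[0,1]$ and $\nu\in\Gamma$, and its inverse has norm at most $2\|R\|_*$. So $\Gamma$ encloses $N-1$ eigenvalues for every $t$. These lie in $\Omega$, and the remaining one is zero. Lemma 1, whose proof does not use the graph, bounds $A_p(L+E)$. ∎

The best tolerance among networks with a leader is therefore $e^{-(g+o(1))r}$. Errors confined to the edges of the graph, in either direction, are tolerated up to a level independent of its size.

## IV. Conclusions

A single conformal invariant of the stability region determines both the slowest propagation of errors and the largest tolerance to spurious links. Its dependence on $\varrho$ gives the exact trade-off between the range of coupling strengths and robustness. MSNs are optimal for the range alone, but they generally miss this trade-off. A periodic pattern of weights on a spanning tree approaches it arbitrarily closely.

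Two questions remain open. For leaderless networks on graphs of exponential growth, we have in general only placed the optimal $\ln A_1$ between $gD/2$ and $gr$, to leading order. We have also not found the optimal rate under a positivity constraint for general stability regions. It lies between $g$ and the infimum of $h_S$ over real sets $S$.

## Appendix: Proofs of the lemmas

We use the ergodic theorems of Birkhoff, Kingman and Oseledets for flows with bounded coefficients [20].

**Proof of Lemma 1.** The matrix $\Phi_\nu$ is entire in $\nu$. On a circle enclosing the spectrum of $L$,

$$\Psi(t,x)=\frac1{2\pi i}\oint(\nu-L)^{-1}\otimes\Phi_{\sigma\nu}(t,x)\,d\nu.$$

To check this, differentiate in $t$ and use $\nu(\nu-L)^{-1}=I+L(\nu-L)^{-1}$.

The row vector $(e_i-e_j)^T(\nu-L)^{-1}$ has poles only at transverse eigenvalues. For $Q^{ij}_k$ we may therefore replace the circle by $\Gamma$, which gives

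$$\sum_k\|Q^{ij}_k(\tau,x)\|\le\frac{|\Gamma|}\pi\max_\Gamma\|R\|_\infty\;\varphi(\tau,x),\qquad\varphi(\tau,x)=\max_{\nu\in Y}\|\Phi_\nu(\tau,\theta_{-\tau}x)\|.\tag{7}$$

Here $Y=[1,\varrho]\cdot\Gamma$ is a compact subset of $\{\Lambda<0\}$.

For each $\nu_0\in Y$, choose $T$ with $\int\ln\|\Phi_{\nu_0}(T,x)\|\,d\mu<0$. The integrand is continuous in $\nu_0$, uniformly in $x$. So the integral remains negative when the integrand is replaced by its supremum over a small neighborhood $V$ of $\nu_0$.

The process $\sup_{\nu\in V}\ln\|\Phi_\nu(\tau,\theta_{-\tau}x)\|$ is subadditive over the reversed flow. By Kingman's theorem its growth rate is negative. A finite cover of $Y$ now shows that $\varphi(\cdot,x)$ decays exponentially for almost every $x$.

Thus $\|\varphi(\cdot,x)\|_{L^p}$ has a finite median, which depends on neither $L$ nor $\sigma$. Equation (7) and the inequality $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^1}$ finish the proof. ∎

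**Proof of Lemma 2.** Let $\delta=\min_Z\Lambda_\varrho>0$. Given $\nu\in Z$, choose $\sigma\in[1,\varrho]$ with $\Lambda(\sigma\nu)\ge\delta$. Then $z=\sigma\nu$ belongs to the fixed compact set $Z'=([1,\varrho]\cdot Z)\cap\{\Lambda\ge\delta\}$.

By Oseledets' theorem, for almost every $x$, Eq. (2) with parameter $z$ has a solution with $t^{-1}\ln|y(t)|\to\Lambda(z)$ as $t\to\pm\infty$. Put $v=R(\nu)w$. Then $\xi=v\otimes y$ solves (3) with $\eta=\sigma w\otimes By$.

Apply variation of constants from the remote past. The boundary term vanishes, because $y$ decays in the past and $Q$ decays by (7). Hölder's inequality gives

$$|y(t)|\operatorname{osc}v\le\varrho\,\sup\|B\|\;\|w\|_{p'}\;\mathcal E_p(\sigma,\theta_tx)\;\|y(t-\cdot)\|_{L^{p'}(0,\infty)}.\tag{8}$$

It remains to show that the last norm is at most $C|y(t)|$ for most $t$, uniformly in $z\in Z'$. We use record times, as in Pliss's lemma.

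Let $m_T(x)=T^{-1}\ln\|\Phi_z(T,x)\|$. Kingman's theorem gives $m_T\to\Lambda(z)$ in $L^1(\mu)$. Since $\Lambda$ is continuous and $Z'$ is compact, we can choose $T$ from a fixed finite set so that

$$\int(m_T-\Lambda(z))_+\,d\mu<\delta/8.$$

Define

$$X(t)=\frac1T\int_t^{t+T}\ln|y(t')|\,dt'-\frac{\delta t}2,\qquad X^*(t)=\sup_{t'\le t}X(t'),\qquad\mathcal R=\{t:X(t)=X^*(t)\}.$$

The function $X^*$ is finite and Lipschitz, and $X^*(t)/t\to\kappa=\Lambda(z)-\delta/2\ge\delta/2$ as $t\to\infty$. It is locally constant off $\mathcal R$. Almost everywhere on $\mathcal R$, its derivative equals $X'(t)\le m_T(\theta_tx)-\delta/2$. Therefore

$$X^*(t)-X^*(0)\le\kappa\,|\mathcal R\cap[0,t]|+\int_0^t\big(m_T(\theta_{t'}x)-\Lambda(z)\big)_+\,dt'.$$

By Birkhoff's theorem, $\mathcal R$ has lower density at least $1-\delta/(8\kappa)\ge3/4$.

Let $M$ bound $\|J-zB\|$ for $z\in Z'$. Then $X(t)+\delta t/2$ differs from $\ln|y(t)|$ by at most $MT$. For $t\in\mathcal R$ it follows that

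$$|y(t-\tau)|\le e^{2MT}e^{-\delta\tau/2}|y(t)|\qquad(\tau\ge0).$$

At these times, (8) gives $\operatorname{osc}v\le C_Z\|w\|_{p'}\,\mathcal E_p(\sigma,\theta_tx)$. By Birkhoff's theorem again, this inequality holds on a set of $\mu$-measure at least $3/4$. It therefore holds for the median. ∎

**Proof of Lemma 3.** We use two facts from [17, Secs. 3.8 and 5.5].

- If a subharmonic function vanishes on a connected set with more than one point, it vanishes on the closure of that set, because such a set is non-thin.
- The Fekete polynomials $q_m$ of $S$ have their $m$ zeros in $S$. They satisfy $(|q_m|/\max_S|q_m|)^{1/m}\to e^{G_S}$ locally uniformly on $\mathbb C\setminus S$.

For small $\delta>0$, the sets $S_\delta=\{\Lambda_\varrho\le-\delta\}$ are compact and symmetric, and have interior points. Their complements are connected by the maximum principle.

As $\delta\downarrow0$, their Green functions, extended subharmonically to $\mathbb C$, decrease to a subharmonic function $W\ge0$. This function vanishes on $\Omega$. Since $\Omega$ has finitely many components, the first fact shows that it vanishes on $K$. Also $W\le\ln|\nu|+O(1)$ at infinity, so the maximum principle gives $W\le G$ on $U$. Hence

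$$g\le h_{S_\delta}\le G_{S_\delta}(0)\to W(0)\le g,$$

which proves that $\inf_Sh_S=g$.

Now fix $S$ and $\varepsilon$. The set $\Omega\setminus S_\delta$ lies arbitrarily close to $\partial\Omega$ when $\delta$ is small. So we can choose $\delta$ such that $S\cup\{s\}\subset S_\delta$ and

$$G_S\ge\min_{\partial\Omega}G_S-\varepsilon/2\quad\text{on }\Omega\setminus S_\delta.$$

Take a cycle $\Gamma\subset\Omega\setminus S_\delta$ whose winding number is 1 on $S_\delta$, 0 outside $\Omega$, and 0 or 1 elsewhere. The standard construction from a fine square grid provides one.

By the second fact, $|q_m(0)/q_m(\nu)|^{1/m}\to e^{G_S(0)-G_S(\nu)}$ uniformly on $\Gamma\cup\overline\Gamma$. For large $m$, the zeros of $q_m$ therefore satisfy (5). ∎
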